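\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}

\begin{document}

\title[Toroidal surgeries at distance three]{On hyperbolic knots with toroidal surgeries at distance three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairs of toroidal surgeries at distance at least $4$ on hyperbolic knots in the $3$-sphere have been classified.
We classify the pairs at distance $3$ for which one slope is non-integral, or for which both tori are separating and twice-punctured, and we show by example that there are other pairs.
We also find every exceptional surgery on every knot with a non-integral toroidal surgery, and prove that a hyperbolic knot obtained from the minimally twisted $5$-chain link has at most three toroidal surgeries.
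\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a hyperbolic knot in $S^3$. We write $E(K)$ for its exterior, $K(\gamma)$ for the result of $\gamma$-surgery, and $\Delta(\alpha,\beta)$ for the distance between two slopes.
A slope $\gamma$ is \textit{exceptional\/} if $K(\gamma)$ is not hyperbolic, and \textit{toroidal\/} if $K(\gamma)$ contains an essential torus.
Gordon and Luecke \cite{GL} showed that the only hyperbolic knots with a non-integral toroidal slope are the knots $k(\ell,m,n,p)$ of Eudave-Mu\~noz \cite{EM}.

Two toroidal slopes have distance at most $5$ unless $K$ is the figure eight knot \cite{G}.
Teragaito \cite{T} proved that distance $5$ occurs only for $k(2,-1,n,0)$, up to mirror image. He remarked that it seems difficult to decide whether the toroidal slopes listed in \cite{EM} are all that these knots have.
Gordon and Wu \cite{GW} then classified the pairs at distance at least $4$.
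They deduced that $K$ has at most four toroidal slopes, and that four would be consecutive integers \cite[Corollary 24.5]{GW}.
Eudave-Mu\~noz \cite{EM} conjectured that there are at most three.
Thus distance $3$ is the next case of the classification, and it is also the case on which the conjecture depends.

Our first result extends Teragaito's theorem to all distances and to all kinds of exceptional slopes.
The parameters of $k(\ell,m,n,p)$ are always assumed to give a hyperbolic knot.

\begin{theorem}\label{thm:EM}
Let $K$ be a hyperbolic knot with a non-integral toroidal slope $r$.
The exceptional slopes of $K$ are $1/0$, $r$, $r\pm1/2$ and the following.
\begin{itemize}
\item[(1)] The slope $r+3/2$, if $K$ is $k(2,m,n,0)$ or $k(\ell,2,0,p)$ for some values of the parameters.
\item[(2)] The slope $r+5/2$, if $K$ is $k(2,-1,n,0)$ for some $n$.
\item[(3)] The slope $r-3/2$ or $r-5/2$, if the mirror image of $K$ is as in \textup{(1)} or \textup{(2)}, respectively.
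\end{itemize}
The slopes $r\pm1/2$ are not toroidal. The slope in \textup{(2)} is toroidal, and the slope in \textup{(1)} is toroidal exactly when \textup{(2)} does not apply.
\end{theorem}

\begin{corollary}\label{cor:three}
An Eudave-Mu\~noz knot has three toroidal slopes if and only if it is $k(2,2,n,0)$, up to mirror image.
The slopes are $49n-20$, $49n-37/2$, $49n-17$ if $n\ne0$, and $-20$, $-37/2$, $-16$ if $n=0$.
\end{corollary}

We say that $\gamma$ has \textit{hitting number two\/} if $K(\gamma)$ contains a separating essential torus meeting the core of the attached solid torus transversely in two points. (Every torus separates unless $\gamma=0$.)
Let $N$ be the exterior of the alternating $3$-chain link, the magic manifold, with the chirality for which the exceptional slopes on a cusp are $\infty,0,1,2,3$.

\begin{theorem}\label{thm:magic}
Let $\alpha$ and $\beta$ be toroidal slopes of a hyperbolic knot $K$ with $\Delta(\alpha,\beta)=3$. The following are equivalent.
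\begin{itemize}
\item[(1)] Both slopes have hitting number two.
\item[(2)] $E(K)$ is homeomorphic to a filling $N(A,B)$ so that $\{\alpha,\beta\}$ corresponds to $\{0,3\}$.
\end{itemize}
These conditions hold whenever one of the slopes is non-integral.
The integral pairs satisfying them are exactly those given by $N(a/b,c/d)$, with meridian $\infty$, where
$|ac-bd|=1$ and $|b|,|d|,|a-b|,|c-d|\ge2$.
\end{theorem}

Knots in the last family were found by Martelli and Petronio \cite{MP}; the content of the theorem is that there are no others.
Next, let $M_5$ be the exterior of the minimally twisted $5$-chain link. Its fillings include $N$ and the exteriors of all Eudave-Mu\~noz knots, so the following result extends \cite[Corollary 1.2]{T}.

\begin{theorem}\label{thm:five}
A hyperbolic knot in $S^3$ whose exterior is a filling of $M_5$ has at most three toroidal slopes.
\end{theorem}

\begin{corollary}
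If a hyperbolic knot in $S^3$ has four toroidal slopes, then the smallest and the largest do not both have hitting number two.
\end{corollary}

\begin{proof}
By \cite{GW} these two slopes have distance $3$. If both had hitting number two, Theorem \ref{thm:magic} would make the exterior a filling of $N$, contrary to Theorem \ref{thm:five}.
\end{proof}

The conjecture would follow if every pair at distance $3$ satisfied condition (2) of Theorem \ref{thm:magic}. This is false.

\begin{theorem}\label{thm:ex}
For each integer $n\ne0$ there is a hyperbolic knot in $S^3$ whose toroidal slopes are exactly $11-64n$, $12-64n$ and $14-64n$.
Its pair at distance $3$ does not satisfy the conditions of Theorem \ref{thm:magic}.
\end{theorem}

We do not classify the integral pairs with larger hitting numbers, and the general conjecture remains open.

Our tools are the intersection graphs of \cite{CGLS,G} and the classifications of exceptional fillings in \cite{MP,MPR}, the second of which is computer-assisted.
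The closest earlier work on the chain link side is that of Roukema \cite{R}, who tabulated the exceptional slopes of the fillings of $M_5$, and of Audoux, Lecuona and Roukema \cite{ALR}, who used such information to classify knots from $M_5$ having a lens space surgery far from another exceptional surgery.
Theorems \ref{thm:EM}, \ref{thm:five} and \ref{thm:ex} could also be approached through those tables, and we claim no novelty for the existence of the individual slopes in Theorem \ref{thm:EM}.
Knots with three consecutive toroidal slopes were constructed in \cite{T2}.

Section \ref{sec:prelim} states the results we use.
Section \ref{sec:nonint} treats non-integral slopes. In Section \ref{sec:graphs} we reduce the integral case to three pairs of graphs, and in Section \ref{sec:knot} we identify the knots they produce.
Theorems \ref{thm:five} and \ref{thm:ex} are proved in Section \ref{sec:number}.

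\section{Preliminaries}\label{sec:prelim}

For a rational number $a$, let $\num a$ and $\den a$ be the absolute values of its numerator and denominator in lowest terms.
Call a closed manifold \textit{small\/} if it is Seifert fibered over $S^2$ with at most three exceptional fibers, or is a connected sum of two lens spaces.

\begin{lemma}\label{lem:small}
A small surgery on a hyperbolic knot in $S^3$ is not toroidal.
\end{lemma}

\begin{proof}
A small toroidal manifold is a torus bundle with periodic monodromy. By \cite{Ga} the knot would be fibered of genus one, hence the figure eight knot, whose monodromy is not periodic.
\end{proof}

We use the conventions of \cite{MPR} for $M_5$, $M_4$ and $M_3=N$. A dot marks an unfilled cusp.
The symmetries of $M_5$ act on $(a_1,\dots,a_5)$ by the dihedral permutations and by
\begin{align*}
\iota(a)&=\Big(\tfrac1{a_2},\tfrac1{a_1},1-a_3,\tfrac{a_4}{a_4-1},1-a_5\Big),\\
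\kappa(a)&=\Big(1-a_3,\tfrac{a_2}{a_2-1},1-a_1,\tfrac1{a_4},\tfrac1{a_5}\Big).
\end{align*}
Here $\kappa=\iota\iota'\iota$, where $\iota'$ is the cyclic shift of $\iota$ that exchanges the second and third cusps.
The symmetries preserve each of the sets
\[
O_0=\{\infty,0,1\},\quad O_1=\{-1,\tfrac12,2\},\quad O_2=\{-2,3,-\tfrac12,\tfrac32,\tfrac13,\tfrac23\},
\]
and those fixing a cusp act transitively on each set.

The manifold $C(a_1,\dots,a_4)=M_5(a_1,\dots,a_4,\infty)$ is surgery on an open chain.
For $a_i\notin O_0$, it is the union of two Seifert manifolds over the disk, with fiber orders $(\num a_1,\den a_2)$ and $(\den a_3,\num a_4)$.
If all four orders are at least $2$, the common torus is essential, and it meets the fifth component twice. Otherwise the manifold is small.

It is convenient to shift the coordinates on $M_4$. Put
\[
W(x_1,x_2,x_3,x_4)=M_4(x_1+1,\dots,x_4+1)=M_5(x_1,x_2+1,x_3+1,x_4,-1),
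\]
and write $W(w;x,y;z)=W(w,x,z,y)$, so that $z$ is opposite to $w$.
The dihedral permutations of the $x_i$ are symmetries of $W$. Together with $\kappa$ they give orientation-reversing symmetries
\begin{equation}\label{eq:sym}
W(w;x,y;z)\cong W(-w;\tfrac1x,\tfrac1y;-z)\cong W(\tfrac1w;-x,-y;\tfrac1z).
\end{equation}
The manifold $W(\infty;x,y;z)$ is surgery on an open chain with coefficients $x+1,z+1,y+1$. Hence it is small, and by \eqref{eq:sym} so is $W(0;x,y;z)$.
Applying $\kappa$ to $M_5(y+1,z,-1,x,0)$, and then using \eqref{eq:sym}, gives
\begin{equation}\label{eq:pm}
W(-1;x,y;z)\cong C(2,\tfrac z{z-1},-y,\tfrac1x),\qquad W(1;x,y;z)\cong C(2,\tfrac z{z+1},-\tfrac1y,x).
\end{equation}
Blowing down gives $W(-2;x,y;z)=N(x+2,y+2,z+1)$. In particular,
\begin{equation}\label{eq:N}
W(w;x,-2;z)=N(w+2,z+2,x+1),\quad W(w;x,y;2)\cong N(1-w,2+\tfrac1x,2+\tfrac1y).
\end{equation}
The linking matrix of $W(w;x,y;z)$ has determinant $(w+1)D_1+D_0$, where
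\begin{equation}\label{eq:det}
D_1=(x+1)(y+1)(z+1)-(x+y+2),\qquad D_0=4-(z+1)(x+y+2).
\end{equation}

In the next two theorems, cusps may be left unfilled. Our slopes on $N$ are the negatives of those in \cite{MP}.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{MP}}]\label{thm:MP}
$N(A,B,C)$ is non-hyperbolic if and only if one entry lies in $\{\infty,0,1,2,3\}$, or two entries form one of the pairs
$(-1,-1)$, $(\frac12,4)$, $(\frac32,\frac52)$, or the entries form, in some order, one of the triples
\begin{gather*}
(5,5,\tfrac12),\ (4,4,\tfrac23),\ (4,\tfrac32,\tfrac32),\ (4,\tfrac13,-1),\\
(\tfrac83,\tfrac32,\tfrac32),\ (\tfrac52,\tfrac52,\tfrac43),\ (\tfrac52,\tfrac53,\tfrac53),\ (\tfrac73,\tfrac73,\tfrac32),\\
(-1,-2,-j)\ (2\le j\le5),\quad (-1,-3,-3),\quad (-2,-2,-2).
\end{gather*}
The manifold $N(\frac12,4,C)$ is toroidal for $C\in\mathbb Q\setminus\mathbb Z$.
The manifolds $N(-1,-2,-2)$, $N(-1,-2,-3)$ and all closed fillings $N(A,B,C)$ with $A\in\{\infty,1,2\}$ are small.
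\end{theorem}

For $B,C\notin\{\infty,0,1,2,3\}$, equations \eqref{eq:pm} and \eqref{eq:N} show that
\begin{equation}\label{eq:tor}
\begin{aligned}
N(0,B,C)&\text{ is toroidal if }\den B,\ \den C\ge2,\\
N(3,B,C)&\text{ is toroidal if }\num(B-1),\ \num(C-1)\ge2.
\end{aligned}
\end{equation}
In these cases the torus separates and meets the core of the first filling twice. In the remaining cases the manifold is small.

\begin{theorem}[{\cite[Theorem 0.1]{MPR}}]\label{thm:MPR}\
\begin{itemize}
\item[(1)] $M_5(a)$ is non-hyperbolic if some $a_i\in O_0$. If no $a_i$ lies in $O_0\cup O_1$, then it is hyperbolic unless a symmetry takes $a$ to $(-2,-2,-2,-2,-2)$ or $(-2,-\frac12,3,3,-\frac12)$.
\item[(2)] $W(x_1,\dots,x_4)$ is non-hyperbolic if some $x_i\in\{0,\infty,\pm1\}$. If no $x_i$ lies in $\{0,\infty,\pm1,\pm2,\pm\frac12\}$, then it is hyperbolic unless $(x_i)$ is a cyclic permutation of $(-3,-3,-3,-3)$, $(3,-\frac13,3,-\frac13)$ or $(\frac13,\frac13,\frac13,\frac13)$.
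\end{itemize}
\end{theorem}

Part (2) is the cited theorem for tuples containing $-1$. On tuples satisfying the second hypothesis, the equivalences in \cite{MPR} act through the symmetries of $W$, and the only listed filling that can be reached is $(-1,-3,-2,-2,-3)$. The three tuples in (2) represent its orbit.

\begin{theorem}[\cite{EM,GL}]\label{thm:GL}
A hyperbolic knot with a non-integral toroidal slope $r$ is one of the knots $k(\ell,m,n,p)$, where $np=0$.
The exterior of this knot is $W(\cdot\,;x,y;z)$, where
\begin{equation}\label{eq:xyz}
y=-\ell,\qquad x+y=\frac{2p-1}{m+p-2mp},\qquad z=\frac{2mn-m+n}{2mn-m-n+1}.
\end{equation}
The meridian is $w=-1$, and $r$ is $w=1$.
\end{theorem}

This is the Gordon--Luecke description of the exterior as the double branched cover of a filled pentangle, the quotient of $M_5$, written in our coordinates.
The four rational tangles are listed in \cite[Lemma 3.1]{GL2}; they are $1/y$, $1/x$, $1/(z+1)$ and $-1/2$.
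The restrictions that \cite{EM} places on the parameters say exactly that $x,y,z\notin\{0,\infty,\pm1\}$.
By \eqref{eq:det}, $r=-\frac12-D_1/D_0$, and the integral slopes are given by
\begin{equation}\label{eq:slopes}
w=-1+1/j\quad\longleftrightarrow\quad r+1/2-j\qquad(j\in\mathbb Z).
\end{equation}

\section{The case that one slope is non-integral}\label{sec:nonint}

Write $x+y=U/Q$ and $z=P/R$ in lowest terms.
Call $(x,y,z)$ \textit{admissible\/} if $y\in\mathbb Z$, none of $x,y,z$ is $0$, $\infty$ or $\pm1$, and
\begin{equation}\label{eq:adm}
|(P+R)U+2(P-R)Q|=1,\qquad \min\{|U|,|P-R|\}=1.
\end{equation}

\begin{lemma}\label{lem:adm}
The triples \eqref{eq:xyz} are exactly the admissible ones. We may take $p=0$ if $|U|=1$, and $n=0$ if $|P-R|=1$.
For an admissible triple, $U$ and $P+R$ are odd, and
\[
z>0,\qquad |x+y|\le1,\qquad xy<0,\qquad |x|>1.
\]
\end{lemma}

\begin{proof}
Substitution shows that \eqref{eq:xyz} satisfies \eqref{eq:adm}, and \eqref{eq:adm} forces $U$ and $P\pm R$ to be odd.
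Conversely, choose signs so that $(P+R)U+2(P-R)Q=-1$ and either $U=-1$ or $P-R=-1$.
In the first case put $Q=m$ and $P-R=2n-1$. In the second put $P+R=1-2m$ and $U=2p-1$. Solving for the remaining quantity gives \eqref{eq:xyz}.

If $|P-R|=1$, then $z>0$ and $|P+R|\ge3$, so $3|U|\le2|Q|+1\le 3|Q|$.
Otherwise $|U|=1$ and $|P+R|\ge2|P-R|-1>|P-R|$, so again $z>0$ and $|x+y|\le1$.
The last two inequalities follow from $|y|\ge2$ and $x\ne\pm1$.
\end{proof}

We use three operations on admissible triples.
By \eqref{eq:sym}, passing to $(-x,-y,1/z)$ gives the mirror image and replaces $w$ by $1/w$.
If $x$ is an integer, exchanging $x$ and $y$ does not change the knot.
Finally, if $y=-2$, exchanging the last two cusps of $N$ in \eqref{eq:N} replaces $(x,z)$ by $(z+1,x-1)$ and fixes $w$. In terms of \eqref{eq:xyz}, this says
\begin{equation}\label{eq:id}
k(2,m,n,0)=k(2,1-m,0,n).
\end{equation}

\begin{lemma}\label{lem:list}
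Let $(x,y,z)$ be admissible and $w\notin\{0,\infty,\pm1\}$.
Then $W(w;x,y;z)$ is non-hyperbolic if and only if, up to mirror image and the exchange of $x$ and $y$, one of the following holds.
\begin{itemize}
\item[(a)] $w=-2$, and $y=-2$ or $z=2$ or $(x,y)=(-\frac32,2)$.
\item[(b)] $w=-\frac32$ and $y=-2$, and $x=3$ or $z=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the manifold is non-hyperbolic. Since $P+R$ is odd, $z\notin\{\pm3,\pm\frac13\}$.
By Theorem \ref{thm:MPR}(2), one of $w,x,y,z$ lies in $\{\pm2,\pm\frac12\}$.
By Lemma \ref{lem:adm}, the two permitted operations bring us to one of four cases. In each we apply Theorem \ref{thm:MP}, which also gives the converse.

\textit{Case 1}: $w=-2$. The manifold is $N(x+2,y+2,z+1)$.
Of the first two entries one is less than $1$ and the other is greater than $3$, while the third is greater than $1$.
A single exceptional entry means $x=-2$, $y=-2$ or $z=2$.
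The only possible pair is $(\frac12,4)$. It requires $x=-\frac32$, and then $|x+y|\le1$ gives $y=2$.
The only possible triples are $(5,5,\frac12)$ and $(4,4,\frac23)$. The first requires $(x,y)=(-\frac32,3)$ and the second requires $z=3$; neither is admissible.

\textit{Case 2}: $w=2$. The manifold is $N(2+\frac1x,2+\frac1y,1-z)$.
The first two entries lie in $(1,3)\setminus\{2\}$, and the third is nonzero and less than $1$.
No single entry or listed triple fits. The pair $(\frac32,\frac52)$ would give $U=0$. So this case does not occur.

In the remaining cases we may assume that $w\notin\{\pm2,\pm\frac12\}$.

\textit{Case 3}: $y=-2$. The manifold is $N(w+2,z+2,x+1)$, where $z+2>2$ and $2<x+1\le4$.
No single entry is exceptional, because $x=2$ would give $U=0$.
A pair must have $w+2$ as its smaller entry. Since $w\ne-\frac12$, the pair is $(\frac12,4)$, which gives (b).
A triple must be $(4,4,\frac23)$, $(\frac52,\frac52,\frac43)$ or $(\frac73,\frac73,\frac32)$, so that $(x,z)=(3,2)$, $(\frac32,\frac12)$ or $(\frac43,\frac13)$. All three violate \eqref{eq:adm}.

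\textit{Case 4}: $z=2$ and $x,y\ne\pm2$. The manifold is $N(1-w,2+\frac1x,2+\frac1y)$.
The last two entries lie in $(1,3)$ on opposite sides of $2$, and neither is $\frac32$ or $\frac52$.
No single entry, pair or triple fits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EM}]
The slopes $w=-1,1,\infty,0$ are $1/0$, $r$, $r+\frac12$, $r-\frac12$, and the last two are small.
By \eqref{eq:slopes}, the slopes $w=-2$ and $w=-\frac32$ are $r+\frac32$ and $r+\frac52$.

We translate Lemma \ref{lem:list} using Lemma \ref{lem:adm}.
The condition $y=-2$ means $\ell=2$, and by \eqref{eq:id} these knots are the $k(2,m,n,0)$.
The condition $z=2$ gives the knots $k(\ell,2,0,p)$.
If $(x,y)=(-\frac32,2)$, the mirror image is $k(2,2,n,0)=k(2,-1,0,n)$, which has a triple with $z=\frac12$. Hence $K$ also has a triple with $z=2$.
Condition (b) gives $k(2,-1,n,0)$ or $k(2,2,0,p)$, and these families agree by \eqref{eq:id}.
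This proves the list of exceptional slopes.

In case (b), $K(r+\frac52)=N(\frac12,4,C)$, where $C=x+1$ if $z=2$, and $C=z+2$ if $x=3$.
If $z=2$, then $1<x\le3$ and \eqref{eq:adm} excludes $x=2,3$. If $x=3$, then $|3P-R|=1$, so $z\notin\mathbb Z$.
Thus $C\notin\mathbb Z$ and the slope is toroidal.

It remains to consider $r+\frac32$. First let $y=-2$, so that the manifold is $N(0,z+2,x+1)$.
By \eqref{eq:tor} and Lemma \ref{lem:small}, it is toroidal exactly when $x,z\notin\mathbb Z$.
Now $x\in\mathbb Z$ means $x=3$.
If $x\notin\mathbb Z$ and $z\ge3$ is an integer, then $|U|=1$ and $|Q|\ge2$, so \eqref{eq:adm} gives $z+1\ge4(z-1)-1$, which is absurd.
Hence the slope is toroidal exactly when $x\ne3$ and $z\ne2$.

Finally let $z=2$ and $x,y\ne-2$, so that the manifold is $N(3,2+\frac1x,2+\frac1y)$.
We have $|y+1|\ge2$. If $\num(x+1)=1$, then $-2\le x<-1$ and $y\ge2$, so $x+y\ge0$. This contradicts $|3U+2Q|=1$. Therefore the slope is toroidal by \eqref{eq:tor}.
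\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
By Theorem \ref{thm:EM} there is at most one toroidal slope on each side of $r$, and there is one on each side exactly when both $w=-2$ and $w=-\frac12$ are exceptional.
Since $\{x,y\}\ne\{2,-2\}$, Lemma \ref{lem:list} shows that this happens exactly when, up to mirror image and exchange, $(x,y)=(\frac32,-2)$ or $(y,z)=(-2,\frac12)$.
These triples give $k(2,2,n,0)$ and $k(2,-1,0,n)$, which coincide.
For the first, $z=(5n-2)/(3n-1)$ and $r=49n-\frac{37}2$.
It satisfies (b) only for $n=0$, and its mirror image never does.
\end{proof}

\section{The case that both slopes are integral}\label{sec:graphs}

Let $\alpha$ and $\beta$ be integral slopes at distance $3$, both of hitting number two, and put $M=E(K)$.
Let $\widehat S\subset K(\alpha)$ and $\widehat T\subset K(\beta)$ be the tori in the definition.
Since $M$ is hyperbolic, the twice-punctured tori $S=\widehat S\cap M$ and $T=\widehat T\cap M$ are incompressible and boundary-incompressible.
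Isotope them so that their boundaries meet minimally, no arc of $S\cap T$ is boundary-parallel in either surface, and no circle of $S\cap T$ bounds a disk in either.

The six arcs are the edges of a graph $G_S$ on $\widehat S$ with vertices $u_1,u_2$, and of a graph $G_T$ on $\widehat T$ with vertices $v_0,v_1$. Neither graph has a trivial loop.
Because the tori separate, the two vertices of each graph have opposite signs. The parity rule \cite[p.~279]{CGLS} therefore says that each edge is a loop in exactly one graph.

In either graph the two vertices have the same valence, hence the same number of loops.
A disk bounded by loops at one vertex cannot contain the other vertex, since that vertex would then carry a trivial loop.
So all loops are essential, and the loops at each vertex are mutually parallel.
After exchanging $\alpha$ and $\beta$ if necessary, $G_T$ has two or three loops at each vertex.

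The curves $\partial S$ cut $\partial M$ into two annuli.
Name the endpoints of the edges $a_i\in\partial u_1$ and $b_i\in\partial u_2$, for $i\in\mathbb Z/6$ in cyclic order, so that $\partial T$ joins $a_i$ to $b_i$ in the first annulus and $b_i$ to $a_{i+2}$ in the second.
This is possible because $\partial T$ has two components.
Then $\partial v_j$ passes through
\[
a_j,\ b_j,\ a_{j+2},\ b_{j+2},\ a_{j+4},\ b_{j+4}
\]
in this order. These conventions survive translation of the indices, and also the relabelings
\[
\rho_1\colon(a_i,b_i)\mapsto(b_{-i},a_{-i}),\qquad \rho_2\colon(a_i,b_i)\mapsto(a_{-i},b_{-i-2}).
\]

A boundary walk of $G_S$ runs forward along $\partial u_1$ and backward along $\partial u_2$, and similarly for $G_T$.
A connected graph on a torus with two vertices and six edges has four or six boundary walks.
If it has four, all its faces are disks.
If it has six, two of which have length one, then these two bound an annular face, since there is no trivial loop, and the other four bound disks.

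\begin{lemma}\label{lem:graphs}
After relabeling, the edges are given by one of the following lists.
\[
\begin{array}{lllllll}
\mathrm{(I)}& a_0b_0,& a_1b_1,& a_2b_4,& a_3b_5,& a_4b_2,& a_5b_3;\\
\mathrm{(II)}& a_0a_1,& b_0b_1,& a_2b_4,& a_3b_5,& a_4b_2,& a_5b_3;\\
\mathrm{(III)}& a_0a_3,& b_0b_3,& a_1b_5,& a_2b_4,& a_4b_2,& a_5b_1.
\end{array}
\]
\end{lemma}

\begin{proof}
Each loop at $v_j$ joins some $a_i$ to some $b_{i'}$. As the loops are parallel, their endpoints are paired by a reflection $a_i\leftrightarrow b_{c_j-i}$ of $\partial v_j$, where $c_j$ is even.
If there are only two loops, the other two endpoints on $\partial v_j$ are also exchanged by this reflection. They are adjacent, because a loop has an even number of endpoints on each side.

Suppose that there are three loops at each vertex.
By translation and $\rho_1$, we may assume that $c_0=0$ and $c_1\in\{0,2\}$.
If $c_1=0$, then $G_S$ has only two boundary walks, which is impossible. If $c_1=2$, we obtain (I).

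Suppose that there are two loops at each vertex.
The other two edges are loops $e$ and $f$ of $G_S$, and each joins $v_0$ to $v_1$.
By translation and $\rho_2$, we may assume that $e=a_0a_k$ and $f=b_0b_{k'}$, where $k$ is odd and $k'\in\{k,k-2\}$. Thus $c_0=0$ and $c_1=k+k'$.
The other four edges of $G_S$ lie in the two annuli between $e$ and $f$, so $e$ and $f$ divide them in the same way. Hence $k=3$ if and only if $k'=3$.
This leaves
\[
(k,k')=(1,1),\ (5,5),\ (3,3),\ (1,5).
\]
The first two are related by $\rho_1$ and give (II), and the third gives (III).
In the last, $G_S$ has four boundary walks, one of which consists of $e$ and the corner $a_0a_1$. Then $e$ is a trivial loop, a contradiction.
\end{proof}

\section{Determining the knot}\label{sec:knot}

We keep the notation of Section \ref{sec:graphs}.
Let $X\subset M$ be the union of $\partial M$, the six edges, and all disk faces of both graphs.
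Let $Y\subset M$ be a regular neighborhood of $X$, together with the balls in $M$ bounded by its spherical boundary components. Then $\pi_1(Y)=\pi_1(X)$.

To present this group, collapse the tree formed by the corners $a_ia_{i+1}$ for $0\le i\le4$ and all corners $a_ib_i$.
The corners $a_5a_0$ and $b_5b_0$ represent $\alpha$, and the other corners on $\partial S$ are trivial.
The corners $b_ia_{i+2}$ for $0\le i\le3$ represent a common element $\mu$, and those for $i=4,5$ represent $\nu=\mu\alpha$.
The elements $\mu,\alpha$ form a basis of $\pi_1(\partial M)$, and $\beta=\mu^3\alpha$.
The only slope at distance one from both $\alpha$ and $\beta$ is $1/0$, so $\mu$ is the meridian of $K$.

Let $g_i$ be the edge running from $a_i$ to $\partial u_2$, when there is one, and put $g=g_2$. Orient $e$ and $f$ away from $a_0$ and $b_0$.
In (II) and (III), the disk faces of $G_T$ are three bigons and one quadrilateral.

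\begin{lemma}\label{lem:III}
The list \textup{(III)} does not occur.
\end{lemma}

\begin{proof}
Put $h=g_1$. The bigons of $G_T$ give $f=e$, $g_4=g^{-1}$ and $g_5=h^{-1}$.
The four trigons of $G_S$ give
\[
g_1g_2^{-1}e^{-1}=g_2f^{-1}\alpha^{-1}g_1^{-1}=g_4g_5^{-1}\alpha e=g_5fg_4^{-1}=1.
\]
These reduce to $e=hg^{-1}$ and $\alpha=h^{-1}g^2h^{-1}$.
The quadrilateral gives $\mu g_2\nu e\mu^{-1}g_5^{-1}\mu^{-1}f^{-1}=1$.

Let $Y'\subset S^3$ be the union of $Y$ and the neighborhood of $K$.
Setting $\mu=1$ and $t=gh^{-1}$, we obtain
\[
\pi_1(Y')=\langle g,h\mid gh^{-1}ghgh^{-1}\rangle=\langle g,t\mid t^3(t^{-1}g)^2\rangle,
\]
which is the trefoil group.
Since $H_1(Y')=\mathbb Z$ and $\partial Y'$ contains no sphere, $\partial Y'$ is a single torus.
As $Y'$ is not a solid torus, its complement is a solid torus $V\subset M$, and $Y'$ is a trefoil exterior.

The annular face of $G_T$ has a boundary walk consisting of the corner $b_2a_4$ and the edge $g_4$.
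Pushing it into that face gives a simple closed curve $\gamma\subset T\cap\partial Y$ representing $\mu g^{-1}$.
This curve is essential in $T$, hence nontrivial in $\pi_1(M)$, so it lies on $\partial V$.
Setting $g=1$ kills $\pi_1(Y')$. No nontrivial surgery on a trefoil is simply connected, so $\gamma$ bounds a disk in $V$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:I}
For the lists \textup{(I)} and \textup{(II)}, there is a homeomorphism $Y\to N$ taking $\alpha$ and $\beta$ to the slopes $3$ and $0$ on one cusp.
\end{lemma}

\begin{proof}
In (I), the faces of $G_S$ give $g_1=g_0$, $g_3=g_2$, $g_5=g_4$ and
\[
g_2g_5^{-1}\alpha g_0\alpha^{-1}g_3^{-1}g_4g_1^{-1}=1.
\]
The bigons at either vertex of $G_T$ then give $g_4=g^{-1}$ and $g_0^{-1}=\mu g\nu$.
So $\pi_1(Y)$ is generated by $g,\mu,\nu$, with relators $[\mu,\nu]$ and
\[
g^2\mu^{-1}g^{-1}\nu^{-1}g^{-2}\mu g\nu.
\]

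In (II), the bigons of the two graphs give $g_3=g$, $g_4=g_5=g^{-1}$ and $f=e$. Each trigon of $G_S$ gives $e=\alpha^{-1}g^{-2}$.
The quadrilateral gives $\mu g_2\nu e\nu^{-1}g_3^{-1}\mu^{-1}f^{-1}=1$. So the relators are $[\mu,\nu]$ and
\[
\nu g\mu g^{-2}\nu^{-1}g^{-1}\mu^{-1}g^2.
\]

Put $\lambda=(\mu\nu)^{-1}$, and put $\xi=g^{-1}\mu$ in (I) and $\xi=\mu g^{-1}$ in (II).
After substitution and cyclic permutation, both presentations become
\begin{equation}\label{eq:group}
\langle\,\mu,\lambda,\xi\mid[\mu,\lambda],\ [\xi,\ \mu^{-1}\xi\lambda\xi\mu^{-1}]\,\rangle.
\end{equation}

The $3$-chain link is the $(2,2,2)$-pretzel link, up to mirror image.
Its Wirtinger presentation reduces to three meridians $m_1,m_2,m_3$, with relations stating that $m_i$ commutes with $m_{i-1}^{-1}m_im_{i+1}^{-1}$. Any one relation is redundant, and the latter element is the product of $m_i$ and a longitude.
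Taking $\mu=m_2$, $\xi=m_1$ and $\lambda=m_1^{-1}m_2m_3^{-1}$ gives \eqref{eq:group}.
Thus \eqref{eq:group} is $\pi_1(N)$, with $\mu$ the slope $\infty$ and $\lambda$ one of the slopes $\pm1$.
Adding the relation $\lambda=1$ makes $(\xi^2\mu^{-1})^2$ a central element of infinite order. So $\lambda$ is exceptional, and it is the slope $1$.
Therefore $\alpha^{-1}=\mu^2\lambda$ and $\beta^{-1}=\mu^{-1}\lambda$ are the slopes $3$ and $0$.

The manifold $Y\subset S^3$ has no spherical boundary component, and its group is freely indecomposable and not cyclic. Hence it is irreducible, with incompressible boundary.
Since $N$ is acylindrical, Johannson's theorem \cite{J} shows that our isomorphism is induced by a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:magic}]
Condition (2) implies (1) by \eqref{eq:tor} and Lemma \ref{lem:small}.

Suppose that one slope is non-integral. By Section \ref{sec:nonint}, up to mirror image, the slopes are $w=1$ and $w=-2$ for a triple with $y=-2$ or $z=2$. In both cases \eqref{eq:N} takes them to $\{0,3\}$. So (2) holds.

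Suppose that both slopes are integral and (1) holds.
By Lemmas \ref{lem:graphs}, \ref{lem:III} and \ref{lem:I}, $M$ is obtained from $Y\cong N$ by attaching a region $Z$ to each of two boundary tori.
The torus $\partial Z$ is not parallel to $\partial M$, since otherwise the essential arcs of $S$ in $X$ would be homotopic into $\partial M$.
Hence it is compressible, and $Z$ is a solid torus or a knot exterior lying in a ball.
In the latter case we may replace $Z$ by a solid torus so that the ball remains a ball, which does not change $M$.
Treating the two regions in turn proves (2).

For an integral pair the meridian has distance one from $0$ and $3$, so it is $\infty$.
The manifold $N(a/b,c/d,\infty)$ is surgery on the Hopf link, and is $S^3$ exactly when $|ac-bd|=1$.
The other inequalities are those of \eqref{eq:tor}.
Conversely, these conditions make $N(a/b,c/d)$ hyperbolic by Theorem \ref{thm:MP}, since both entries are non-integral and the pair $(\frac32,\frac52)$ has $|ac-bd|=11$.
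\end{proof}

\section{The number of toroidal slopes}\label{sec:number}

Suppose that $M=E(K)$ is a filling of $M_5$ and that $K$ has four toroidal slopes.
By \cite{GW}, they have the form $\tau+j\mu$ for $0\le j\le3$, where $\mu$ is the meridian and $\Delta(\tau,\mu)=1$. We call such a set a \textit{fan about\/} $\mu$.
We use Lemma \ref{lem:small} throughout.

\begin{lemma}\label{lem:notW}
$M$ is not a filling of $N$ or of $W$.
\end{lemma}

\begin{proof}
Let $M=N(A,B)$. The group $\pi_1(M(\infty))$ is cyclic, so $\mu$ is $\infty$ or an integer by the cyclic surgery theorem \cite{CGLS}.
If $\mu$ is an integer, the fan consists of the slopes $\mu+1/j$ for four consecutive $j$. None of these $j$ is $0$, since $\infty$ is not toroidal. So some slope has denominator at least $4$, contrary to Theorem \ref{thm:MP}.
If $\mu=\infty$, the fan consists of four consecutive integers in $[-5,5]\setminus\{1,2\}$, so it contains $-2$ and $-3$.
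Since $-3$ is exceptional, $\{A,B\}$ is $\{-1,-2\}$ or $\{-1,-3\}$. In both cases $M(-2)$ is small, a contradiction.

Now let $M=W(\cdot\,;x,y;z)$. By the above, $x,y,z\notin\{\pm2,\pm\frac12\}$.
Also $M$ is not $W(\cdot\,;-3,-3;-3)$, because by \eqref{eq:det} no filling of that manifold is a homology sphere.
By Theorem \ref{thm:MPR}(2), the fan lies in $\{\pm1,\pm2,\pm\frac12\}$, and $\mu$ lies in this set or in $\{0,\infty\}$.
The slope $\mu$ has four neighbors in the first set only if it is $\infty$ or $0$. These neighbors include both $1$ and $-1$, so a fan containing them would also contain $0$ or $\infty$. This is impossible.
\end{proof}

Hence $M=M_5(a_1,a_2,a_3,a_4,\cdot)$ with no $a_i$ in $O_0\cup O_1$.

\begin{lemma}\label{lem:fan}
After a symmetry, $\mu=\infty$ and the fan is $\{-1,0,1,2\}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:MPR}(1), all exceptional slopes lie in $O_0\cup O_1\cup O_2$.
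Within this set, the neighbors of $-2$ are $\infty,-1$; those of $\frac12$ are $\frac13,0,1,\frac23$; and those of $\infty$ are $-2,-1,\dots,3$.
So we may assume that $\mu=\frac12$ or $\infty$, and in both cases the fan contains two slopes of $O_0$.
It suffices to show that no slope of $O_2$ is exceptional.

If one is, then up to symmetry $(a_1,\dots,a_4)$ is one of
\[
(-2,-2,-2,-2),\quad(3,3,-\tfrac12,-2),\quad(3,-\tfrac12,-2,-\tfrac12),\quad(-\tfrac12,3,3,-\tfrac12).
\]
The filling $M(\infty)$ is small if $a_2$ or $a_3$ is an integer. By $\kappa$, the filling $M(0)$ is small if $a_1$ or $a_4$ is an integer.
So the first three tuples have at most one toroidal slope in $O_0$.
For the last, the groups $H_1(M(\infty))$ and $H_1(M(0))$ have orders $24$ and $48$. For a knot in $S^3$ these orders would be coprime.
\end{proof}

Put $(x_1,x_2,x_3,x_4)=(a_1,a_2-1,a_3-1,a_4)$, so that $M(-1)=W(x_1,\dots,x_4)$. No $x_i$ is $0$, $\infty$ or $\pm1$.
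Applying $\kappa$ and $\kappa\iota$ to the toroidal fillings $M(0)$ and $M(1)$ gives
\begin{equation}\label{eq:T}
\den x_i,\ \num(x_i-1)\ge2\quad(i=1,4),\qquad \num x_i,\ \num(x_i+1)\ge2\quad(i=2,3).
\end{equation}

\begin{lemma}\label{lem:minus}
Either $(x_1,x_2)=(-\frac12,2)$, or $(x_4,x_3)=(-\frac12,2)$, or $(x_i)$ is one of $(-\frac12,\frac23,\frac23,-\frac12)$ and $(-\frac32,2,2,-\frac32)$.
\end{lemma}

\begin{proof}
The manifold $W(x_1,\dots,x_4)$ is non-hyperbolic. By Theorem \ref{thm:MPR}(2) and \eqref{eq:T}, one of $x_1,x_4$ is $-\frac12$, or one of $x_2,x_3$ is $2$.
Both \eqref{eq:T} and the conclusion are invariant under reversal and under the symmetry
\[
(x_1,x_2,x_3,x_4)\mapsto(-1/x_3,-1/x_4,-1/x_1,-1/x_2)
\]
of $W$. So we may assume that $x_1=-\frac12$.
The manifold is then $N(A,B,C)$, where $A=2-x_2$, $B=1+1/x_3$ and $C=2-x_4$.
By \eqref{eq:T}, $B$ and $C$ are not integers, $C\ne\frac32$, and $A\notin\{4,\frac32,\frac52,\frac53,\frac73,\frac83\}$. Also $A\notin\{1,2,3,\infty\}$.
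Theorem \ref{thm:MP} leaves $A=0$, or $(B,C)=(\frac32,\frac52)$, or $(A,B,C)=(\frac43,\frac52,\frac52)$. These give the first three alternatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:minus}, either $(a_1,a_2)$ or $(a_4,a_3)$ equals $(-\frac12,3)$, or both $a_1$ and $a_4$ are negative.
The symmetry $\iota$ preserves the fan and exchanges $-1$ and $2$, so the lemma also applies to $\iota(a)$.
It shows that either $(a_1,a_2)$ or $(a_4,a_3)$ equals $(\frac13,-2)$, or $(a_i)$ is one of $(\frac35,-2,-\frac23,\frac13)$ and $(\frac13,-\frac23,-2,\frac35)$.
Comparing the signs of $a_1$ and $a_4$, we find that $(a_i)=(-\frac12,3,-2,\frac13)$ up to reversal.
But then $M(\mu)$ is $(5,-5)$-surgery on the Hopf link, a lens space of order $26$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The last step is not vacuous. The manifold $M_5(-\frac12,3,-2,\frac13,\cdot)$ is hyperbolic by Theorem \ref{thm:MPR}.
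Its fillings $0$ and $-1$ are $C(3,\frac32,\frac32,3)$ and $N(0,\frac23,\frac53)$, which are toroidal. Since $\iota$ followed by reversal fixes the four coefficients, the fillings $1$ and $2$ are toroidal too.
Thus a hyperbolic knot in a lens space can have four consecutive toroidal surgeries. Manifolds with four toroidal fillings also appear in Dunfield's census \cite{D}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $y=(1-5n)/(6n-1)$ and $M=W(\cdot\,;-\frac32,y;3)$. Since $\den y\ge5$, Theorem \ref{thm:MPR}(2) shows that $M$ is hyperbolic.
The filling $M(\infty)$ is surgery on the open chain with coefficients $-\frac12,4,\frac n{6n-1}$.
Twisting away the first component leaves the Hopf link with coefficients $6,\frac n{6n-1}$, which gives $S^3$.
So $M$ is a knot exterior with meridian $\infty$. By \eqref{eq:det}, its slope $w$ is $w+1+D_0/D_1=w+13-64n$ in the standard framing.

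By \eqref{eq:pm}, the fiber orders for $M(1)$ are $(2,4)$ and $(|5n-1|,3)$, and those for $M(-1)$ are $(2,2)$ and $(|6n-1|,2)$. Both fillings are toroidal.
So is $M(-2)=N(\frac12,y+2,4)$, by Theorem \ref{thm:MP}.
These are the three stated slopes, and there are no others by Theorem \ref{thm:five}.

For an integral pair satisfying Theorem \ref{thm:magic}(2), the two integers between its members are the slopes $1$ and $2$ of $N$, which are small. Here the intermediate slope $12-64n$ is toroidal.
\end{proof}

\begin{thebibliography}{CGLS}

\bibitem[ALR]{ALR} B. Audoux, A. G. Lecuona and F. Roukema, \textit{On hyperbolic knots in $S^3$ with exceptional surgeries at maximal distance}, arXiv:1701.01751.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, \textit{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[D]{D} N. M. Dunfield, \textit{A census of exceptional Dehn fillings}, arXiv:1812.11940.

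\bibitem[EM]{EM} M. Eudave-Mu\~noz, \textit{Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--61.

\bibitem[Ga]{Ga} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

\bibitem[G]{G} C. McA. Gordon, \textit{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \textit{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. \textbf{12} (2004), 417--485.

\bibitem[GL2]{GL2} C. McA. Gordon and J. Luecke, \textit{Knots with unknotting number $1$ and essential Conway spheres}, Algebr. Geom. Topol. \textbf{6} (2006), 2051--2116.

\bibitem[GW]{GW} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no.~909.

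\bibitem[J]{J} K. Johannson, \textit{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[MP]{MP} B. Martelli and C. Petronio, \textit{Dehn filling of the ``magic'' $3$-manifold}, arXiv:math/0204228.

\bibitem[MPR]{MPR} B. Martelli, C. Petronio and F. Roukema, \textit{Exceptional Dehn surgery on the minimally twisted five-chain link}, arXiv:1109.0903.

\bibitem[R]{R} F. Roukema, \textit{Exceptional slopes on manifolds of small complexity}, arXiv:1210.1824.

\bibitem[T]{T} M. Teragaito, \textit{On hyperbolic knots realizing the maximal distance between toroidal surgeries}, arXiv:math/0407450.

\bibitem[T2]{T2} M. Teragaito, \textit{Hyperbolic knots with three toroidal Dehn surgeries}, arXiv:0705.3715.

\end{thebibliography}

\end{document}
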